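# An explicit entropy solution of the Morawetz problem for supersonic flow with cavitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Giron and Schulz showed that steady potential flow with adiabatic exponent $\gamma=3$ admits a global entropy solution outside an obstacle, for every uniform supersonic incoming flow. Their proof uses singular entropy kernels, vanishing viscosity and compensated compactness. We prove this theorem by writing down a solution. It has three constant states, one of them a vacuum, separated by two straight shocks. It equals the incoming flow upstream and carries no mass through the obstacle. All its entropy inequalities follow from one integration by parts in the phase plane. Independently, we give a short proof, without kernels, of the same authors' compactness framework.

## 1. Introduction

Steady irrotational flow of a polytropic gas in the plane is governed by

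$$
\operatorname{div}(\varrho\mathbf u)=0,\qquad \operatorname{curl}\mathbf u=0,\qquad
\varrho=\Big(1-\frac{\gamma-1}{2}|\mathbf u|^2\Big)^{\frac1{\gamma-1}}, \tag{1.1}
$$

where $\mathbf u$ is the velocity and $\varrho$ the density. The system is hyperbolic where $|\mathbf u|$ exceeds the sound speed $c=\varrho^{(\gamma-1)/2}$. Strict hyperbolicity is lost at cavitation, where $\varrho=0$.

Morawetz [12, 13] proposed to construct weak solutions past an obstacle by vanishing viscosity and compensated compactness, assuming that the approximations avoid stagnation and cavitation. Chen–Slemrod–Wang [5] removed the assumption on cavitation for $1\le\gamma<3$. For $\gamma=3$ and supersonic incoming flow, Chen–Giron–Schulz [3, Theorem 2.2] stated an unconditional existence theorem that allows cavitation. They construct two fundamental solutions of a singular entropy equation, reduce a Young measure, solve a viscous boundary value problem, and pass to two successive limits. We know of no other proof of their theorem.

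Our proof starts from the following observation. Let $t$ and $w$ be the velocity components tangent and normal to a shock. For $\gamma=3$, Bernoulli's law reads $t^2+w^2+\varrho^2=1$. A shock preserves $t$ and $\varrho w$, so it *exchanges $\varrho$ and $w$*. This remains true when the upstream density is zero. The downstream normal velocity then vanishes, and the shock is a streamline of the gas.

We let such a streamline leave the wall far ahead of the obstacle. It acts on the gas as a ramp, an ordinary oblique shock turns the flow, and the obstacle lies in the vacuum under the ramp. The only work is to verify the entropy inequalities.

Several ingredients are classical. Flow onto a ramp is treated in Courant–Friedrichs [6]. A dead region ahead of a blunt body, deflecting the stream like a wedge, is familiar from separated flow and from Elling's study of carbuncles [9]. Supersonic Euler flow adjacent to gas at rest is studied in [4]. Potential flow has no vortex sheets, and the shock from vacuum takes their place here. The entropy identity (3.2) is due to [5]. The compactness proof in §5 follows DiPerna [8] and uses exponential entropies of the type introduced by Lax [11].

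In §2 we state the results and compare them with [3]. The entropy inequalities for shocks are proved in §3, and the existence theorem in §4. These two sections use only calculus and basic facts about Lipschitz functions and traces. Section 5 treats compactness and is not needed for existence.

We write $\mathbb H=\{(x,y):y>0\}$, $\mathbf e(\vartheta)=(\cos\vartheta,\sin\vartheta)$ and $(v_1,v_2)^\perp=(-v_2,v_1)$. Thus $\operatorname{curl}\mathbf v=-\operatorname{div}\mathbf v^\perp$.

## 2. The Morawetz Problem and Main Theorems

### 2.1. Problem setup

From now on $\gamma=3$. With $q=|\mathbf u|$ and the Mach number $M=q/c$, we have

$$
\varrho^2+q^2=1,\qquad M=q/\varrho,\qquad q_{\rm cr}=\varrho_{\rm cr}=1/\sqrt2,\qquad q_{\rm cav}=1 .
$$

The obstacle is a compact set $O\subset\overline{\mathbb H}$, and the flow domain is $\Omega=\mathbb H\setminus O$. The normal $\mathbf n$ on $\partial\Omega$ points into $\Omega$. The incoming flow is $\mathbf u_\infty=(q_\infty,0)$, where $q_\infty\in(q_{\rm cr},q_{\rm cav})$. Its density $\varrho_\infty$ lies in $(0,\varrho_{\rm cr})$.

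Fix $\varrho_*\in(0,\varrho_{\rm cr})$. A *state* is a pair $(\varrho,\vartheta)\in[0,\varrho_*]\times\mathbb R$, with velocity $\mathbf u=q\,\mathbf e(\vartheta)$. Define $\nu(\varrho)$ by $\nu'=M^{-2}$ and $\nu(0)=0$.

A *generator* is a smooth solution, on $0<\varrho\le\varrho_*$, $\vartheta\in\mathbb R$, of

$$
H_{\nu\nu}=\frac{M^2-1}{\varrho^2}H_{\vartheta\vartheta} \tag{2.1}
$$

such that, for some smooth function $\psi(\vartheta)$,

$$
H_\vartheta\to\psi,\qquad \varrho H_\nu\to-\psi'\qquad\text{locally uniformly as }\varrho\to0. \tag{2.2}
$$

Its entropy pair is given by the Loewner–Morawetz relation

$$
\mathbf Q=\varrho H_\nu\,\mathbf u+H_\vartheta\,\mathbf u^\perp . \tag{2.3}
$$

By (2.2), $\mathbf Q$ extends continuously to the vacuum, where

$$
\mathbf Q(0,\vartheta)=\psi(\vartheta)\,\mathbf e(\vartheta)^\perp-\psi'(\vartheta)\,\mathbf e(\vartheta). \tag{2.4}
$$

These are the entropies of the eikonal equation used in [7]. We call $H$ *convex* if

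$$
|E|\le D,\qquad\text{where}\quad D:=H_{\vartheta\vartheta}-\varrho H_{\nu\vartheta\vartheta},\quad E:=H_{\nu\vartheta}+\varrho^{-1}H_{\vartheta\vartheta\vartheta}. \tag{2.5}
$$

**Definition 2.1** (Entropy Solutions). A bounded measurable field of states on $\Omega$ is an *entropy solution* if, in the sense of distributions, it solves (1.1) and satisfies $\operatorname{div}\mathbf Q\ge0$ for every convex generator.

**Remark 2.2.** Condition (2.5) is the convexity condition of [3, Definition 2.2], and our class contains every generator tested there. Those generators are of two kinds.

The first is the special generator $H^*$. It has $H^*_\vartheta=\vartheta$ and $H^*_\nu=-\varrho^{-1}-\int_{\bar\varrho}^{\varrho}q^{-2}\,d\varrho$ for a constant $\bar\varrho$. Hence $\psi=\vartheta$, $D=1$ and $E=0$.

The second kind is $H^{\mathbf r}*\varphi_1+H^{\mathbf s}*\varphi_2$, with $\varphi_1,\varphi_2$ smooth. The kernels are by definition distributional solutions of (2.1), with bounded support in $\vartheta$, whose data at $\nu=0$ are

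$$
(H^{\mathbf r},H^{\mathbf r}_\nu)=(0,\delta_0),\qquad (H^{\mathbf s},\varrho H^{\mathbf s}_\nu)=(\delta_0,-\delta_0'').
$$

Convolving these conditions gives (2.2) with $\psi=\varphi_2'$. We need neither the construction of the kernels nor any estimate for them.

### 2.2. Main theorems

**Theorem 2.1** (Global Existence of Entropy Solutions). *Let $q_\infty\in(q_{\rm cr},q_{\rm cav})$. Choose any $\varrho_*\in(\varrho_\infty,\varrho_{\rm cr})$, and put $q_*=\sqrt{1-\varrho_*^2}$. For every obstacle $O$ there is an entropy solution in $\Omega$ with the following properties.*

1. *Almost everywhere, $0\le\varrho\le\varrho_*$, $\ q_{\rm cr}<q_*\le|\mathbf u|\le q_{\rm cav}$ and $0\le\vartheta<\pi/2$.*
2. *There are $K,L>0$ such that $\mathbf u=\mathbf u_\infty$ wherever $y>K(x+L)$. In particular, this holds for $x\le-L$.*
3. *The weak normal trace of $\varrho\mathbf u$ vanishes on all of $\partial\Omega$:*

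$$
\int_\Omega\varrho\mathbf u\cdot\nabla\varphi\,d\mathbf x=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^2). \tag{2.6}
$$

*Suppose further that $O$ is a bump, so that $\Omega=\{y>h(x)\}$ with $h\ge0$ Lipschitz and compactly supported. Then the solution can be chosen so that, in addition, $\mathbf u$ itself has a trace on the obstacle and $\mathbf u\cdot\mathbf n\ge0$ there.*

This contains [3, Theorem 2.2] and the boundary condition that accompanies it. The next result is independent of it and contains [3, Theorem 2.3].

**Theorem 2.2** (Compensated Compactness Framework). *Let $(\varrho^\varepsilon,\vartheta^\varepsilon)$ be measurable maps from an open subset of $\mathbb R^2$ into a fixed rectangle $[0,\varrho_*]\times[\vartheta_*,\vartheta^*]$, with $\varrho_*<\varrho_{\rm cr}$. Suppose that $\operatorname{div}\mathbf Q(\varrho^\varepsilon,\vartheta^\varepsilon)$ is precompact in $H^{-1}_{\rm loc}$ for each generator of the form $F(\nu)e^{\lambda\vartheta}$, $\lambda\in\mathbb Z\setminus\{0\}$. Then a subsequence of $\mathbf u^\varepsilon$ converges almost everywhere and in $L^p_{\rm loc}$ for all $p<\infty$.*

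These generators are among those in the hypothesis of [3, Theorem 2.3]. Indeed, $F$ solves a linear second-order ordinary differential equation. Convolving the two kernels with $e^{\lambda\vartheta}$ gives two independent solutions of that equation.

### 2.3. Connections with the viscous construction

*The boundary condition.* In [3], the condition $\mathbf u\cdot\mathbf n\ge0$ is understood in the sense of weak normal traces [2]. In §9 of that paper it is expressed as $\int\varrho\mathbf u\cdot\nabla\varphi\le0$ for $\varphi\ge0$. Identity (2.6) gives this with equality. The last assertion of Theorem 2.1 also covers the reading without the factor $\varrho$, for obstacles of the shape drawn in [3].

The viscous boundary condition in [3, §8] makes the total normal mass flux equal to $\varrho\mathbf u\cdot\mathbf n-|\varrho\mathbf u\cdot\mathbf n|$. With $\mathbf n$ pointing into the fluid, this appears to yield the reverse of the stated inequality. Identity (2.6) gives both signs.

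*The density bound.* The viscous solutions of [3] satisfy $\varrho\le\varrho_\infty$, so our solution is not their limit. Some compression is unavoidable under properties 2 and 3. For a bump, these properties force the mass flux through $\{x\}\times(h(x),Y)$ to equal $\varrho_\infty q_\infty Y$, for almost every $x$ and large $Y$. Since $\varrho q$ increases with $\varrho$ in the supersonic range, the bound $\varrho\le\varrho_\infty$ would limit this flux to $\varrho_\infty q_\infty(Y-h(x))$.

*Uniqueness.* Every sufficiently large $L$ gives a solution. The entropy, far-field and boundary conditions therefore do not determine the flow. We do not claim that our solution is the physically observed one. It relies on the fact that (1.1) imposes no momentum balance across shocks. Flows with a detached bow shock and a subsonic region are the subject of [1, 10].

## 3. Entropy Structure and Admissible Shocks

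For a generator $H$, set

$$
A=H_\nu+\varrho^{-1}H_{\vartheta\vartheta},\qquad B=\varrho H_{\nu\vartheta}-H_\vartheta,\qquad \sigma=1-M^{-2}\in(0,1]. \tag{3.1}
$$

We prove two statements in this section.

**Proposition 3.1** (Entropy Variables). *For $0<\varrho\le\varrho_*$,*

$$
d\mathbf Q=A\,d(\varrho\mathbf u)-B\,d\mathbf u^\perp, \tag{3.2}
$$

$$
A_\varrho=-D/q^2,\qquad A_\vartheta=E,\qquad B_\varrho=\sigma E,\qquad B_\vartheta=-D. \tag{3.3}
$$

**Proposition 3.2** (Admissible Shocks). *Let $0\le a<b\le\varrho_*$ and $t_0=\sqrt{1-a^2-b^2}$. Let $\mathbf T=\mathbf e(\theta_0)$ and $\mathbf N=\kappa\mathbf T^\perp$, where $\theta_0\in\mathbb R$ and $\kappa=\pm1$. Define*

$$
(\varrho_-,\vartheta_-)=\Big(a,\ \theta_0+\kappa\arctan\frac b{t_0}\Big),\qquad
(\varrho_+,\vartheta_+)=\Big(b,\ \theta_0+\kappa\arctan\frac a{t_0}\Big),
$$

*and write $[f]=f_+-f_-$. Then, for every convex generator,*

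$$
[\varrho\mathbf u]\cdot\mathbf N=0,\qquad [\mathbf u^\perp]\cdot\mathbf N=0,\qquad [\mathbf Q]\cdot\mathbf N\ge0. \tag{3.4}
$$

### 3.1. Proof of Proposition 3.1

We have $\partial_\varrho=M^{-2}\partial_\nu$, and (2.1) says that $M^{-2}H_{\nu\nu}=\sigma\varrho^{-2}H_{\vartheta\vartheta}$. Also,

$$
\partial_\varrho\mathbf u=-\frac{\mathbf u}{\varrho M^2},\qquad \partial_\varrho(\varrho\mathbf u)=\sigma\mathbf u,\qquad \partial_\vartheta\mathbf u=\mathbf u^\perp,\qquad \partial_\vartheta\mathbf u^\perp=-\mathbf u .
$$

Differentiating (2.3) therefore gives

$$
\mathbf Q_\varrho=\sigma A\,\mathbf u+\frac{B}{\varrho M^2}\,\mathbf u^\perp,\qquad \mathbf Q_\vartheta=\varrho A\,\mathbf u^\perp+B\,\mathbf u,
$$

which is (3.2). The formulas for $A_\vartheta$ and $B_\vartheta$ are the definitions of $E$ and $D$. Finally,

$$
A_\varrho=\frac{(\sigma-1)H_{\vartheta\vartheta}}{\varrho^2}+\frac{H_{\nu\vartheta\vartheta}}{\varrho M^2}=-\frac D{q^2},\qquad
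B_\varrho=\sigma H_{\nu\vartheta}+\frac\sigma\varrho H_{\vartheta\vartheta\vartheta}=\sigma E. \qquad\square
$$

### 3.2. Proof of Proposition 3.2

For a general state, write $\vartheta=\theta_0+\kappa\omega$ and put

$$
t=\mathbf u\cdot\mathbf T=q\cos\omega,\qquad w=\mathbf u\cdot\mathbf N=q\sin\omega,\qquad m=\varrho w .
$$

Then $\mathbf u^\perp\cdot\mathbf N=\kappa t$. The triple $(t,w,\varrho)$ equals $(t_0,b,a)$ at the minus state and $(t_0,a,b)$ at the plus state. This proves the two equalities in (3.4).

Since $\mathbf Q$ is continuous up to the vacuum, the inequality for $a=0$ follows by letting $a\downarrow0$. We may thus assume $a>0$, so that $0<\omega_+<\omega_-<\pi/2$. The argument has three steps.

**1.** *A curve joining the two states.* On $[a,b]\times[\omega_+,\omega_-]$, the function $\Phi(\varrho,\omega)=m-t$ satisfies

$$
\Phi_\varrho=\sigma q\sin\omega+\frac\varrho q\cos\omega>0,\qquad \Phi_\omega=\varrho q\cos\omega+q\sin\omega>0 .
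$$

It takes the same value $ab-t_0$ at the corners $(a,\omega_-)$ and $(b,\omega_+)$. The level set through these corners is therefore the graph of a smooth decreasing function $\omega(\varrho)$, $a\le\varrho\le b$. Along this curve, put

$$
s:=m-ab=t-t_0 .
$$

Note that $s$ vanishes at both ends.

**2.** *The function $s$ is nonnegative.* Both $q$ and $\omega$ decrease along the curve, so $w$ decreases from $b$ to $a$. Hence $|\varrho-w|\le b-a$. Bernoulli's law gives

$$
t^2+2m=1-(\varrho-w)^2\ge1-(b-a)^2=t_0^2+2ab .
$$

This says that $s\,(t+t_0+2)\ge0$, and so $s\ge0$.

**3.** *Integration by parts.* Put $G=A-\kappa B$. By (3.3), the convexity condition $|E|\le D$, and $\sigma\le1\le q^{-2}$, we have

$$
G_\varrho=-D/q^2-\kappa\sigma E\le0,\qquad G_\omega=D+\kappa E\ge0 .
$$

Thus $G$ is nonincreasing along the curve. By (3.2), on this curve

$$
d(\mathbf Q\cdot\mathbf N)=A\,dm-\kappa B\,dt=G\,ds .
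$$

Consequently,

$$
[\mathbf Q]\cdot\mathbf N=\int G\,ds=-\int s\,dG\ge0. \qquad\square
$$

## 4. Existence of Global Entropy Solutions

We now prove Theorem 2.1.

### 4.1. The three-state solution

**1.** *Construction.* Put $t_0=\sqrt{1-\varrho_\infty^2-\varrho_*^2}$ and define

$$
\alpha=\arctan\frac{\varrho_*}{t_0},\qquad \delta=\alpha-\arctan\frac{\varrho_\infty}{t_0},\qquad \beta=\delta+\arctan\frac{\varrho_*}{q_*}.
$$

Clearly $0<\delta<\alpha<\pi/2$. Since $2\varrho_*^2<1$, we have $t_0^2>\varrho_*^2-\varrho_\infty^2>(\varrho_*-\varrho_\infty)^2$. Hence $\tan\delta\le(\varrho_*-\varrho_\infty)/t_0<1$. Since also $\varrho_*<q_*$, it follows that $\delta<\beta<\pi/2$.

Choose $L>0$ so large that $O$ lies strictly below the line $y=(x+L)\tan\delta$. Let $\Gamma_\alpha$ and $\Gamma_\delta$ be the rays from $(-L,0)$ in the directions $\mathbf e(\alpha)$ and $\mathbf e(\delta)$. They cut $\mathbb H$ into three sectors, on which we prescribe the following states.

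| Sector | Polar angle about $(-L,0)$ | $(\varrho,\vartheta)$ | $\mathbf u$ |
|---|---|---|---|
| $S_\infty$ | $(\alpha,\pi)$ | $(\varrho_\infty,0)$ | $\mathbf u_\infty$ |
| $S_1$ | $(\delta,\alpha)$ | $(\varrho_*,\delta)$ | $q_*\mathbf e(\delta)$ |
| $S_0$ | $(0,\delta)$ | $(0,\beta)$ | $\mathbf e(\beta)$ |

Properties 1 and 2 hold by construction, with $K=\tan\alpha$.

**2.** *The equations and entropy inequalities.* Both jumps are instances of Proposition 3.2:

- on $\Gamma_\alpha$, take $(a,b,\theta_0,\kappa)=(\varrho_\infty,\varrho_*,\alpha,-1)$;
- on $\Gamma_\delta$, take $(a,b,\theta_0,\kappa)=(0,\varrho_*,\delta,+1)$.

In both cases $\mathbf N$ points into $S_1$, the plus state is the state in $S_1$, and the minus state is the one across the ray.

For a field $\mathbf F$ that is constant on each sector, $\operatorname{div}\mathbf F$ is the measure with density $[\mathbf F]\cdot\mathbf N$ on the two rays. Apply this to $\varrho\mathbf u$, $\mathbf u^\perp$ and $\mathbf Q$. By (3.4), the field is an entropy solution in $\mathbb H$, and hence in $\Omega$.

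**3.** *The boundary condition.* The field $\varrho\mathbf u$ has no normal jump across either ray. It is tangent to the axis for $x<-L$ and vanishes in $S_0$. The divergence theorem on each sector gives $\int_{\mathbb H}\varrho\mathbf u\cdot\nabla\varphi=0$ for all $\varphi\in C_c^\infty(\mathbb R^2)$. Since $\varrho=0$ on $O\cap\mathbb H$, this is (2.6). $\square$

### 4.2. The trace of the velocity

It remains to prove the last assertion of Theorem 2.1. Let $\Omega=\{y>h(x)\}$. We change only the direction of $\mathbf u$ inside the vacuum, so $\varrho\mathbf u$ is unaffected. For $(x,y)\in\Omega$, define

$$
p(x,y)=\max\Big\{\tan\beta,\ \sup_{r>0}\frac{h(x+r)-y}{r}\Big\}.
$$

This is the least slope, not below $\tan\beta$, of a forward ray that stays on or above the graph. In $S_0\cap\Omega$, replace the angle $\beta$ by $\vartheta=\arctan p$.

**1.** *Regularity.* Let $\Lambda=\max\{\tan\beta,\operatorname{Lip}h\}$. Then $\tan\beta\le p\le\Lambda$, so property 1 persists. Where $y-h(x)>\eta>0$, only the values $r\ge\eta/\Lambda$ can contribute to $p$. For these $r$ the quotients are uniformly Lipschitz in $(x,y)$. Thus $p$ is locally Lipschitz in $\Omega$.

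The obstacle lies a positive distance below $\Gamma_\delta$, and $\beta>\delta$. Hence $p=\tan\beta$ near $\Gamma_\delta$, and the shock is unchanged.

**2.** *The equations.* The ray of slope $p(x,y)$ from $(x,y)$ stays on or above the graph. Either its slope is $\tan\beta$, or it touches the graph. Both facts persist when the starting point moves slightly forward along the ray, so $p$ does not change under this motion. Therefore $p_x+p\,p_y=0$ almost everywhere, that is, $\mathbf e(\vartheta)\cdot\nabla\vartheta=0$. By (2.4), in $S_0\cap\Omega$,

$$
\operatorname{curl}\mathbf u=\mathbf e(\vartheta)\cdot\nabla\vartheta=0,\qquad
\operatorname{div}\mathbf Q=-(\psi+\psi'')\,\mathbf e(\vartheta)\cdot\nabla\vartheta=0 .
$$

The modified field is thus an entropy solution.

**3.** *The trace.* The function $p$ is bounded and nonincreasing in $y$. Hence $p_y$ and $p_x=-p\,p_y$ are integrable on bounded subsets of $\Omega$. So $p$ is of class $W^{1,1}$ up to the boundary. For almost every $x$, its trace satisfies

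$$
\lim_{y\downarrow h(x)}p(x,y)\ge\sup_{r>0}\frac{h(x+r)-h(x)}r\ge h'(x).
$$

On the obstacle, $\mathbf u$ and $\mathbf n$ are positive multiples of $(1,p)$ and $(-h',1)$. Hence $\mathbf u\cdot\mathbf n\ge0$, and Theorem 2.1 is proved. $\square$

## 5. Compensated Compactness Framework

Although (2.1) is singular at $\varrho=0$, the coefficients in (3.3) are smooth there. This suggests that exponential entropies can be built from a regular ordinary differential equation, and we now do so.

We identify $\mathbb R^2$ with $\mathbb C$ and write $\mathbf v\times\mathbf v'=\operatorname{Im}(\bar{\mathbf v}\mathbf v')$. Define

$$
\zeta=\sqrt{1-2\varrho^2},\qquad k(\varrho)=\int_0^\varrho\frac{\zeta}{q^2}\,d\varrho,\qquad W=\vartheta+k,\qquad \boldsymbol\ell=(\zeta+i\varrho)e^{i\vartheta}.
$$

Here $W$ is a Riemann invariant and $\boldsymbol\ell$ is a Mach direction.

**Proposition 5.1** (Exponential Entropies). *For each $\lambda\in\mathbb Z\setminus\{0\}$ there are a generator $F(\nu)e^{\lambda\vartheta}$, with entropy pair $\mathbf P_\lambda$, and a continuous function $g_\lambda$ such that, on $[0,\varrho_*]\times\mathbb R$,*

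$$
C^{-1}e^{\lambda W}\le g_\lambda\le Ce^{\lambda W},\qquad |\mathbf P_\lambda-g_\lambda\boldsymbol\ell|\le \frac{Cg_\lambda}{|\lambda|}, \tag{5.1}
$$

$$
\mathbf P_\lambda\times\boldsymbol\ell\ge\frac{g_\lambda}{2\lambda}\qquad\text{if }\lambda>0. \tag{5.2}
$$

*The constant $C$ depends only on $\varrho_*$.*

*Proof.* Let $z(\varrho)$ solve the Riccati equation

$$
q^2z'=\lambda(\zeta^2-z^2),
$$

with $z=\zeta$ at $\varrho=0$ if $\lambda>0$, and at $\varrho=\varrho_*$ if $\lambda<0$. The interval $[\zeta(\varrho_*),1]$ is invariant in the direction of integration, so $z$ exists on $[0,\varrho_*]$. We have

$$
(z-\zeta)'+\lambda\,\frac{z+\zeta}{q^2}\,(z-\zeta)=-\zeta'\ge0 .
$$

Variation of constants gives $|z-\zeta|\le C/|\lambda|$, and also $z\ge\zeta$ if $\lambda>0$.

Put $f=\exp\int_0^\varrho\lambda zq^{-2}\,d\varrho$ and $F=\lambda^{-2}(\lambda\varrho-z)f$. Using the Riccati equation twice, we find

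$$
\varrho F_\nu=\Big(z+\frac\varrho\lambda\Big)f,\qquad F_{\nu\nu}=\frac{\lambda^2\zeta^2}{\varrho^4}F .
$$

Since $M^2-1=\zeta^2/\varrho^2$, the function $Fe^{\lambda\vartheta}$ solves (2.1). It satisfies (2.2) with $\psi=-z(0)e^{\lambda\vartheta}/\lambda$. Formula (2.3) becomes

$$
\mathbf P_\lambda=g_\lambda\Big(1-\frac i\lambda\Big)(z+i\varrho)e^{i\vartheta},\qquad g_\lambda:=qfe^{\lambda\vartheta}.
$$

The bound on $z-\zeta$ now gives (5.1). For $\lambda>0$,

$$
\mathbf P_\lambda\times\boldsymbol\ell=g_\lambda\Big(\varrho(z-\zeta)+\frac{\zeta z+\varrho^2}{\lambda}\Big)\ge\frac{q^2g_\lambda}\lambda,
$$

which proves (5.2). $\square$

*Proof of Theorem 2.2.* We use two standard facts from [14].

- A bounded sequence has a subsequence that generates a Young measure. If this measure is almost everywhere a Dirac mass, a further subsequence converges almost everywhere.
- (Div–curl lemma.) If two planar fields converge weakly-* in $L^\infty$ and their divergences are precompact in $H^{-1}_{\rm loc}$, then their cross product converges weakly to the cross product of the limits.

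**1.** *The commutation relation.* At almost every point, the Young measure $\mu$ of $(\varrho^\varepsilon,\vartheta^\varepsilon)$ satisfies

$$
\langle\mathbf P_\lambda\times\mathbf P_{\lambda'}\rangle=\langle\mathbf P_\lambda\rangle\times\langle\mathbf P_{\lambda'}\rangle\qquad\text{for all }\lambda,\lambda'\in\mathbb Z\setminus\{0\}, \tag{5.3}
$$

where $\langle\cdot\rangle$ denotes integration against $\mu$. Let $w_-$ and $w_+$ be the minimum and maximum of $W$ on $\operatorname{supp}\mu$. Suppose that $w_-<w_+$.

**2.** *Two limiting measures.* Along a sequence $j\to\infty$, the probability measures $g_{\pm j}\mu/\langle g_{\pm j}\rangle$ converge weakly to measures $\mu_\pm$. By (5.1), these are supported on $\{W=w_\pm\}$. Put $\mathbf v_\pm=\int\boldsymbol\ell\,d\mu_\pm$.

On a level set of $W$, we have $\arg\boldsymbol\ell=W-k+\arg(\zeta+i\varrho)$. Since $\zeta\le q^2$, we have $0\le k<1$, so this argument ranges over an interval of length less than $1+\pi/2<\pi$. Hence $\mathbf v_\pm\ne0$.

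Take $\lambda'=\pm j$ in (5.3), divide by $\langle g_{\pm j}\rangle$, and let $j\to\infty$. This gives

$$
\int\mathbf P_\lambda\times\boldsymbol\ell\,d\mu_\pm=\langle\mathbf P_\lambda\rangle\times\mathbf v_\pm. \tag{5.4}
$$

**3.** *Reduction.* Take $(\lambda,\lambda')=(j,-j)$ in (5.3). The left side is bounded by (5.1), whereas $\langle g_j\rangle\langle g_{-j}\rangle\to\infty$ because $w_-<w_+$. Dividing by this product gives $\mathbf v_+\times\mathbf v_-=0$. Thus $\mathbf v_+=c_0\mathbf v_-$ for some real $c_0$. By (5.1), (5.2) and (5.4), for all $\lambda>0$,

$$
\frac{e^{\lambda w_+}}{2C\lambda}\le\int\mathbf P_\lambda\times\boldsymbol\ell\,d\mu_+=c_0\int\mathbf P_\lambda\times\boldsymbol\ell\,d\mu_-=O(e^{\lambda w_-}).
$$

This fails for large $\lambda$. Hence $\vartheta+k$ is constant on $\operatorname{supp}\mu$.

The reflection $(y,\vartheta)\mapsto(-y,-\vartheta)$ preserves the hypotheses, so $-\vartheta+k$ is constant there as well. Since $k$ is strictly increasing, $\mu$ is a Dirac mass. A subsequence therefore converges almost everywhere, and convergence in $L^p_{\rm loc}$ follows from boundedness. $\square$
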